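\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{assumption}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\eff}{\varepsilon_{\rm eff}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\mathfrak d}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
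\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Linearized kinetic equations by adding one particle]
{Long time validity of the linearized Landau and non-cutoff Boltzmann
equations: a proof by adding one particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le Bihan's theorem on the equilibrium fluctuations
of Newtonian particles with a truncated power law interaction $|x|^{-s}$. In
the joint low density and grazing limit, their covariance solves for all times
the linearized Boltzmann equation without cut-off if $s>1$, and the linearized
Landau equation if $s\le1$. We write the covariance as the response of the gas
to one added particle. Invariance of the Gibbs measure shows that this
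particle disturbs few others, and a Galilean boost rules out recollisions. No
cumulants or expansion along collision trees are needed. The proof also gives
a polynomial rate of convergence to the cut-off equation, and a wider range of
parameters. As in the original work, the grazing limit of the kinetic equation
itself is quoted from Le Bihan and Winter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rarefied gas of classical particles that repel each other through the
potential $|x|^{-s}$ should obey a collisional kinetic equation. In dimension
three this is the Boltzmann equation without cut-off if $s>1$. At the Coulomb
exponent $s=1$ small deflections take over, and one expects the Landau
equation. At thermal equilibrium the mean density does not evolve. The kinetic
equation is then seen in the fluctuations of the empirical measure, whose
covariance should solve the linearized equation.

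Le Bihan \cite{LB} proved this for all times, with a potential truncated at a
distance that grows slowly with the number of particles. Our purpose is to
give a simpler proof. Here is an informal statement; the precise one is
Theorem~\ref{thm:main}.

\begin{claim}
Let $s\ge1$. Consider a gas at equilibrium in the three-dimensional torus,
with about $\mu$ particles and the pair potential $(\eff/|x|)^s$ truncated at
distance $R\,\eff$. Suppose that $\mu\eff^2=1$ if $s>1$, and
$\mu\eff^2=1/\log R$ if $s=1$. Let $\mu,R\to\infty$ with
$R=o((\log\log\mu)^{1/2})$. Then the covariance of the fluctuation field
converges, at every time, to the solution of the linearized non-cutoff
Boltzmann equation if $s>1$, and of the linearized Landau equation if $s=1$.
\end{claim}

In \cite{LB} the exponent is $1/6$ instead of $1/2$. With $\e=R\,\eff$ and
$\alpha=R^{-s}$, the potential takes the form $\alpha\VV(x/\e)$, where $\VV$
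has range one. We use these parameters from now on, since they also make sense
for $0\le s<1$.

The limit has two parts. One first compares the particles with the linearized
Boltzmann equation of the potential $\alpha\VV$, over an unbounded number of
mean free times and uniformly in $\alpha$. This is the work done in \cite{LB},
and we prove it from scratch (Theorem~\ref{thm:cutoff}). One then lets
$\alpha\to0$ in the kinetic equation. This second part involves no particle
system. Like \cite{LB}, we take it from \cite{LW}.

\subsection{State of the art}

For short times, the Boltzmann equation was derived by Lanford \cite{Lan} for
hard spheres and by King \cite{King} for potentials of finite range; see also
\cite{GST,PSS}. Equilibrium time correlations were first treated in
\cite{BLLS}. For hard spheres, the covariance of the fluctuation field was
obtained for all times in \cite{BGS2} in dimension two, and in \cite{BGSS1} in
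higher dimension; \cite{LB2} gives another proof. The article \cite{LB}
extends the duality method of \cite{BGSS1} to potentials. It combines signed
sums over three kinds of pseudotrajectories, a conditioning of the initial
data, $L^2$ estimates on products of such sums, and a case analysis of
recollisions.

Out of equilibrium, long times were reached by Deng, Hani and Ma \cite{DHM}.
Their strategy has recently been extended to a fixed potential of finite range
\cite{DJW,OA1} and to the fluctuations of hard spheres \cite{OA2}. These works
rest on layered expansions of collision histories. They treat a harder problem
than ours, and their main theorems do not include the grazing limit.

The earlier work closest to our method is that of Pulvirenti and Simonella
\cite{PS}. They use stationarity to bound, for all times, the backward cluster
of a tagged hard sphere. We bound instead the set of particles on which two
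different evolutions disagree. We also borrow the following ideas.
\begin{itemize}
\item The insertion formula \eqref{eq:GNZ} is the Georgii--Nguyen--Zessin
identity \cite{NZ}. Sensitivity to one particle was used to study correlations
in mean-field dynamics by Duerinckx \cite{Due}.
\item Stopping a cluster when it outgrows a geometric sequence is the pruning
of \cite{BGS1}.
\item Lemma~\ref{lem:volume} is a version of the chronological clustering
estimate of \cite{BGSS2}.
\item The interpolation in Lemma~\ref{lem:static} is in the spirit of
\cite{MP}.
\end{itemize}
To our knowledge, Lemma~\ref{lem:dom} and the boost argument of
Section~\ref{sec:reco} are new.

\section{Definition of the system and strategy of the proof}

\subsection{The particle dynamics}

Let $d\ge2$, $\T=\R^d/\mathbb Z^d$ and $\D=\T\times\R^d$. A
\emph{configuration} is a finite set $\omega$ of particles $z=(x,v)\in\D$. We
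write $\omega+\eta$ and $\omega-\eta$ for union and difference, and we identify
$z$ with $\{z\}$. Distances between particles refer to their positions. The
potential is that of \cite{LB}.

\begin{assumption}\label{ass}
We have $\VV(x)=\chi(|x|)|x|^{-s}$, where $s\ge0$ and
$\chi\in C([0,\infty))\cap C^2([0,1))$ is non-increasing, with $\chi(0)=1$ and
$\chi=0$ on $[1,\infty)$.
\end{assumption}

The energy of a configuration and the interaction of two configurations are
\[
\HH(\omega)=\sum_{z\in\omega}\frac{|v|^2}2
+\sum_{\{z,\bar z\}\subset\omega}\alpha\VV\Big(\frac{x-\bar x}\e\Big),
\qquad
U(\xi,\omega)=\HH(\xi+\omega)-\HH(\xi)-\HH(\omega)\ge0 .
\]
The Hamiltonian flow $\Phi_t$ is defined almost everywhere. It preserves $\HH$
and Lebesgue measure, and it commutes with translations and Galilean boosts.
Two groups of particles evolve independently as long as their distance exceeds
$\e$. Data for which a trajectory under consideration is undefined are
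discarded from all events and integrals.

\subsection{The Gibbs measure and the fluctuation field}

Let $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $\mu>0$. Define measures on
configurations by
\[
\int f\ud\Lambda_0=\sum_{m\ge0}\frac{\mu^m}{m!\,(2\pi)^{dm/2}}
\int_{\D^m}f(\{z_1,\dots,z_m\})\ud z_1\cdots\mathrm dz_m,
\qquad \Lambda=e^{-\HH}\Lambda_0 .
\]
The grand canonical Gibbs measure $\P$ is $\Lambda$ divided by its mass. It is
invariant under $\Phi_t$. The mean free path is $\dd=(\mu\e^{d-1})^{-1}$, and
the fluctuation field is
\[
\zeta^t(h)=\mu^{-1/2}\Big(\sum_{z\in\Phi_t\omega}h(z)-\E\sum_{z\in\omega}h(z)\Big).
\]

For a configuration $Z$, put $\P_Z=e^{-U(Z,\omega)}\P$. This measure is at most
$\P$, and we write $\E_Z$ for the corresponding integral. Counting subsets
gives
\begin{equation}\label{eq:split}
\int\sum_{\eta\subset\omega}f(\eta,\omega-\eta)\,\Lambda_0(\mathrm d\omega)
=\iint f(\eta,\omega)\,\Lambda_0(\mathrm d\eta)\Lambda_0(\mathrm d\omega),
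\end{equation}
and therefore
\begin{equation}\label{eq:GNZ}
\E\sum_{\eta\subset\omega}f(\eta,\omega-\eta)
=\int\E_\eta[f(\eta,\omega)]\,\Lambda(\mathrm d\eta).
\end{equation}
In particular $\P(\omega\cap S\neq\emptyset)\le\mu\int_SM\ud z$ for
$S\subset\D$, so that
\begin{equation}\label{eq:overlap}
\P(\dist(z,\omega)\le\e)\le C\mu\e^d=C\e/\dd .
\end{equation}

\subsection{Scattering and the linearized Boltzmann operator}

Let two particles enter each other's range with velocities $v,v_*$ and relative
position $x_*-x=\e\nu$, where $\nu\in\mathbb S^{d-1}$ and $(v-v_*)\cdot\nu>0$.
They leave with velocities $v',v_*'$ that do not depend on $\e$. Set
\begin{equation}\label{eq:L}
\begin{gathered}
\Delta f=f(x,v')+f(x,v_*')-f(x,v)-f(x,v_*),\\
\LL_\alpha f(x,v)=\int\Delta f\,((v-v_*)\cdot\nu)_+M(v_*)\ud\nu\ud v_* .
\end{gathered}
\end{equation}
By conservation of energy,
\begin{equation}\label{eq:poly}
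|f|\le(1+|v|)^p\quad\Longrightarrow\quad|\LL_\alpha f|\le C_p(1+|v|)^{p+1}.
\end{equation}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ the scalar product
and the norm of $L^2(M)=L^2(\D,M\ud z)$. The operator $\LL_\alpha$ is
symmetric and non-positive there. By the classical linear theory
\cite[Chapter~7]{CIP}, the equation
\begin{equation}\label{eq:LB}
\partial_t\bg_\alpha+v\cdot\nabla_x\bg_\alpha=\dd^{-1}\LL_\alpha\bg_\alpha,
\qquad\bg_\alpha(0)=g,
\end{equation}
has a unique solution in $L^\infty(\R_+;L^2(M))$, and
$\|\bg_\alpha(t)\|_2\le\|g\|_2$. With $S_tf(x,v)=f(x+tv,v)$, Duhamel's formula
reads
\begin{equation}\label{eq:Duhamel}
\langle\bg_\alpha(t+r),f\rangle=\langle\bg_\alpha(t),S_rf\rangle
+\dd^{-1}\int_0^r\langle\bg_\alpha(t+\sigma),\LL_\alpha S_{r-\sigma}f\rangle\ud\sigma
\end{equation}
for every $f$ of polynomial growth in $v$.

\subsection{Convergence to the equation with a cut-off}

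\begin{theorem}\label{thm:cutoff}
There are constants $c,C,\e_0>0$, depending only on $d$ and with $Cc\le1/2$,
such that the following holds. Let $\VV$ satisfy Assumption~\ref{ass}, and let
$\alpha>0$, $\e\le\e_0$, $\dd\le1\le T$ and $T/\dd\le c\log|\log\e|$. Then
\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}\big|\E[\zeta^t(h)\zeta^0(g)]-\langle h,\bg_\alpha(t)\rangle\big|
\le\e^{\exp(-CT/\dd)}\,\|g\|_\infty\big(\|h\|_\infty+\|\nabla_xh\|_\infty\big).
\end{equation}
In particular the prefactor is at most $\exp(-|\log\e|^{1/2})$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{LB}. There $\dd\ge1/\log\ell$, with
$\ell=|\log\e|$, the norms are stronger than ours, and the prefactor is
\[
C\Big(\theta T^2\dd^{-3}+\e^{\mathfrak a}(CT/\dd)^{2^{T/\theta+1}}\Big),
\qquad \mathfrak a\in(0,1),
\]
with a free parameter $\theta$. Take $C\ge3$. If $2^{T/\theta+1}\ge\ell$, the
second term in the bracket is at least $1$. Otherwise the first is at least
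$(T/\dd)^3/\log_2\ell$. By Proposition~\ref{prop:static}(a), the left side of
\eqref{eq:rate} never exceeds $3\|g\|_2\|h\|_2$. So only the case
$(T/\dd)^3\le\log_2\ell$ needs a proof. In that case
Theorem~\ref{thm:cutoff} applies, and $\exp(-\ell^{1/2})\le1/\log_2\ell$.
\end{remark}

\subsection{The Landau equation and the Boltzmann equation without cut-off}

Let $d=3$. For $s>1$, let $\LL_{(s)}$ be the linearized Boltzmann operator of
the untruncated potential $|x|^{-s}$. It is given by \eqref{eq:L} with the
scattering of that potential, and with $((v-v_*)\cdot\nu)_+\ud\nu$ replaced by
$|v-v_*|\ud\rho$, where $\rho\in(v-v_*)^\perp$ is the impact parameter. The
linearized Landau operator is
\[
\mathcal Kf(v)=\frac{2\pi}{M(v)}\nabla_v\cdot\int
\frac{P^\perp_{v-v_*}}{|v-v_*|}\big(\nabla f(v)-\nabla f(v_*)\big)M(v)M(v_*)\ud v_*,
\]
where $P^\perp_{v-v_*}$ projects onto $(v-v_*)^\perp$. The scalings and the
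limits are
\begin{center}
\begin{tabular}{c|c|c}
singularity&$\dd_{s,\alpha}$&$\LL_\infty$\\\hline
$s>1$&$\alpha^{2/s}$&$\LL_{(s)}$\\
$s=1$&$\alpha^2|\log\alpha|$&$\mathcal K$\\
$0\le s<1$&$\alpha^2$&$c_\VV\mathcal K$
\end{tabular}
\end{center}
Here, with $\VV$ viewed as a function of the radius,\footnote{This is the
impact parameter formula of \cite{LW}. By Plancherel's identity it equals
$(32\pi^3)^{-1}\int\delta(k\cdot e_1)|k|^2|\hat\VV(k)|^2\ud k$. The Fourier
expression printed in \cite{LB} is $2\pi$ times this. The value of the
constant plays no role in our proof.}
\[
c_\VV=\int_0^1\Big(\int_0^1\frac\rho u\,\VV'\Big(\frac\rho u\Big)
\frac{\mathrm du}{\sqrt{1-u^2}}\Big)^2\rho\ud\rho .
\]
Let $\bg_\infty$ be the solution, weakly continuous in time, of
\[
\partial_t\bg_\infty+v\cdot\nabla_x\bg_\infty=\LL_\infty\bg_\infty,
\qquad\bg_\infty(0)=g .
\]

\begin{theorem}[Le Bihan--Winter \cite{LW}]\label{thm:LW}
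Let $\VV$ satisfy Assumption~\ref{ass}, with $\chi$ smooth with bounded
derivatives on $(0,1)$. Take $\dd=\dd_{s,\alpha}$ and let $\alpha\to0$. Then,
for $f\in C_c^\infty(\D)$ and $g\in L^2(M)$,
\begin{equation}\label{eq:grazing}
\dd^{-1}\LL_\alpha f\to\LL_\infty f\ \text{ in }L^2(M),\qquad
\bg_\alpha\overset*\rightharpoonup\bg_\infty\ \text{ in }L^\infty(\R_+;L^2(M)).
\end{equation}
\end{theorem}

This is the form in which \cite{LB} quotes the results of \cite{LW}, with the
smoothness hypothesis of \cite{LW} made explicit. We can now state the main
theorem.

\begin{theorem}\label{thm:main}
Let $d=3$, let $\VV$ satisfy Assumption~\ref{ass}, and let $g,h\in L^2(M)$. Let
$\e,\alpha\to0$ with
\begin{equation}\label{eq:scaling}
\mu\e^2\dd_{s,\alpha}=1,\qquad\dd_{s,\alpha}\log|\log\e|\to\infty .
\end{equation}
Then $\E[\zeta^t(h)\zeta^0(g)]-\langle h,\bg_\alpha(t)\rangle\to0$, locally
uniformly in $t\ge0$. Consequently, for every potential that has the grazing
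limit \eqref{eq:grazing},
\[
\E[\zeta^t(h)\zeta^0(g)]\longrightarrow\int h(z)\,\bg_\infty(t,z)M(v)\ud z,
\qquad\text{locally uniformly in }t\ge0 .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{LB} assumes
$\alpha(\log|\log\e|)^{\max(s,1)/6}\to\infty$. This gives
$\dd_{s,\alpha}(\log|\log\e|)^{1/3}\to\infty$, which is more restrictive than
\eqref{eq:scaling}. In \cite{LB} the limit \eqref{eq:grazing} is quoted under
Assumption~\ref{ass} alone. We use this input exactly as it is used there, and
no other step asks more of $\chi$. Thus Theorem~\ref{thm:main} covers every
potential to which the proof of \cite{LB} applies.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bilinear forms in the statement are bounded on $L^2(M)$, uniformly in all
parameters. For the covariance this is Proposition~\ref{prop:static}(a). We
may therefore take $g,h\in C_c^\infty(\D)$. For fixed $T\ge1$ we have
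$T/\dd_{s,\alpha}=o(\log|\log\e|)$, so Theorem~\ref{thm:cutoff} gives the first
assertion. The derivative of $t\mapsto\langle h,\bg_\alpha(t)\rangle$ is
$\langle v\cdot\nabla_xh+\dd^{-1}\LL_\alpha h,\bg_\alpha(t)\rangle$. It is
uniformly bounded, by the first limit in \eqref{eq:grazing}. The second limit
then implies that these functions converge locally uniformly.
\end{proof}

\noindent\textbf{Notations.} The letter $C$ stands for constants depending only
on $d$, and $\e$ is small in terms of $d$. We put $\ell=|\log\e|$ and
$\lambda=1/\dd=\mu\e^{d-1}$. We assume that $\lambda,T\ge1$ and
$\lambda T\le\log\ell$. Unless otherwise stated, $\|g\|_\infty\le1$ and
$\|h\|_\infty+\|\nabla_xh\|_\infty\le1$.

Powers of $\ell$ are harmless, so we write $A\lesssim B$, or $A=\tO(B)$, for
$|A|\le\ell^CB$. With a small constant $c_0\in(0,1)$ to be fixed in
Section~\ref{sec:cluster}, set
\[
\tau=c_0/\lambda,\qquad K=\lceil T/\tau\rceil,\qquad
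\delta=\e^{1/(4d)},\qquad\kappa=(32dK2^K)^{-1}.
\]
The quantities $\lambda$, $T$ and $2^K$ are all $\lesssim1$.

\subsection{Strategy of the proof of Theorem~\ref{thm:cutoff}}

Define the observable $F_t$, and its \emph{response} $\gamma_t$ to a set $Z$ of
added particles, by
\[
F_t(\omega)=\sum_{z\in\Phi_t\omega}h(z),\qquad
D_ZF(\omega)=F(\omega+Z)-F(\omega),\qquad
\gamma_t(Z)=\E_Z[D_ZF_t].
\]
Formula \eqref{eq:GNZ} identifies the covariance with
$\langle g,\gamma_t\rangle$, up to a small static error. Each of the two terms
of $D_zF_t$ is a sum over about $\mu$ particles. But every particle that has
not been disturbed by $z$ cancels exactly, so it is enough to count the others.

This count is possible for long times because the law of the undisturbed
particles stays \emph{below} the Gibbs measure. Removing particles preserves
this domination, and so does the flow. Hence we never need to know where a
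newly disturbed particle comes from.

During a short time, the added particle either moves freely or meets one
particle of the gas. In the second case, a pair in free flight is replaced by a
scattered pair. If the response to a separating pair is the sum of the two
individual responses, we obtain the four terms of $\LL_\alpha$. Additivity
fails only when the two disturbances meet again. A Galilean boost of one of
them destroys such a meeting, except for a small set of boost velocities.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{sec:static} replaces the covariance by the response.
\item Section~\ref{sec:dom} defines the disturbed particles and proves the
domination.
\item Section~\ref{sec:cluster} bounds their number and their energy.
\item Section~\ref{sec:reco} proves additivity for separating pairs.
\item Section~\ref{sec:main} derives the kinetic equation and concludes.
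\item Appendix~\ref{sec:geom} contains two geometrical estimates.
\end{itemize}

\section{Static estimates}\label{sec:static}

\begin{prop}\label{prop:static}
Suppose that $\mu\e^d$ is small in terms of $d$. Then, for all $t\ge0$:
\begin{itemize}
\item[(a)] $\E[\zeta^t(g)^2]\le2\|g\|_2^2$ for every $g\in L^2(M)$;
\item[(b)] $\big|\E[\zeta^t(h)\zeta^0(g)]-\langle g,\gamma_t\rangle\big|
\le C\mu\e^d\|g\|_\infty\|h\|_\infty$.
\end{itemize}
\end{prop}

Both assertions follow from one estimate.

\begin{lemma}\label{lem:static}
If $|D_zF(\omega)|\le1$ for all $z$ and $\omega$, then
$|\Cov(F,e^{-U(z,\cdot)})|\le C\mu\e^d$ for all $z$.
\end{lemma}

\begin{proof}
For $a:\T\to[0,1]$, let $\E^a$ be the expectation under the probability measure
proportional to $\prod_{z\in\omega}a(x)\,\Lambda(\mathrm d\omega)$. For
$z=(x,v)$ put $a_z=a\,e^{-\alpha\VV((\cdot-x)/\e)}$. Then
\begin{equation}\label{eq:tilt}
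\E^a[e^{-U(z,\cdot)}X]=\E^a[e^{-U(z,\cdot)}]\;\E^{a_z}[X].
\end{equation}
Let $B=\sup_{a,z}|\E^{a_z}F-\E^aF|$. It is finite, because
$|F(\omega)-F(\emptyset)|\le|\omega|$ and $\E^a|\omega|\le\mu$. For
$b=(1-\theta)a+\theta a_z$, differentiation and \eqref{eq:split} give
\[
\frac{\mathrm d}{\mathrm d\theta}\E^bF=\mu\int(a_z-a)(\bar x)\,M(\bar v)\,
\E^b\Big[e^{-U(\bar z,\omega)}\big(F(\omega+\bar z)-\E^bF\big)\Big]\ud\bar z .
\]
By \eqref{eq:tilt}, the expectation under the integral is at most $1+B$ in
absolute value. The function $a_z-a$ is bounded by $1$ and supported in a ball
of radius $\e$. Hence $B\le C\mu\e^d(1+B)$, and so $B\le2C\mu\e^d$. Apply
\eqref{eq:tilt} with $a=1$ to conclude.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
For bounded $g$, let $G(\omega)=\sum_{z\in\omega}g(z)$ and
$Y(\omega)=\int g(z)e^{-U(z,\omega)}M\ud z$. Formula \eqref{eq:GNZ} gives
$\E G=\mu\E Y$ and $\E[F_tG]=\mu\langle g,\gamma_t\rangle+\mu\E[F_tY]$. Thus
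\begin{equation}\label{eq:cov}
\E[\zeta^t(h)\zeta^0(g)]=\langle g,\gamma_t\rangle+\Cov(F_t,Y).
\end{equation}

At $t=0$ we have $\gamma_0(z)=h(z)\E[e^{-U(z,\cdot)}]$ and
$\Cov(F_0,Y)=\langle g,\mathcal Ah\rangle$, where
$\mathcal Ah(z)=\Cov(F_0,e^{-U(z,\cdot)})$. The operator $\mathcal A$ is
symmetric, by \eqref{eq:cov}. Its norm on $L^\infty$ is at most $C\mu\e^d$, by
Lemma~\ref{lem:static}. By duality and interpolation the same bound holds on
$L^1(M)$ and $L^2(M)$. This proves (a) for bounded $g$ and $t=0$. Density and
stationarity give the general case.

Next, $|D_zY|\le C\e^d\|g\|_\infty$. Lemma~\ref{lem:static} therefore gives
\[
\Var Y=\int g(z)\Cov(Y,e^{-U(z,\cdot)})M\ud z\le C\mu\e^{2d}\|g\|_\infty^2 .
\]
By (a), $\Var F_t\le2\mu\|h\|_\infty^2$. Now (b) follows from \eqref{eq:cov}
and the Cauchy--Schwarz inequality.
\end{proof}

\section{Disturbed particles and time sampling}\label{sec:dom}

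A \emph{root} $Z$ is either one particle, or two particles at distance greater
than $\e$. For $A\subset Z$, the \emph{system} $A$ is the evolution
$\Phi_t(\omega+A)$. The particles of $\omega$ carry the same labels in all
systems. Two particles are \emph{in contact} at time $t$ if their distance at
that time is at most $\e$ in at least one system. Let $I_k=[(k-1)\tau,k\tau]$.
The value of $\tau$ plays no role in this section.

\begin{definition}[Disturbed particles]
Set $J_0=Z$. Let $J_k$ consist of $J_{k-1}$ and of all particles joined to
$J_{k-1}$ by a chain of contacts occurring during $I_k$, in any order.
\end{definition}

During $I_k$, the set $J_k$ and its complement evolve independently in every
system. By induction, the particles outside $J_k$ have the same trajectories in
all systems up to time $k\tau$. Let $\omega_k$ be their configuration at time
$k\tau$, and let $\eta_k$ be the configuration of $J_k\setminus J_{k-1}$ at
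time $(k-1)\tau$. Then
\[
\omega_0=\omega,\qquad\eta_k\subset\omega_{k-1},\qquad
\omega_k=\Phi_\tau(\omega_{k-1}-\eta_k).
\]
At time $k\tau$ the system $A$ is in the configuration $\xi^A_k+\omega_k$,
where
\begin{equation}\label{eq:xi}
\xi_0^A=A,\qquad\xi_k^A=\Phi_\tau(\xi^A_{k-1}+\eta_k).
\end{equation}
The motion of the disturbed particles is thus determined by $Z$ and the
$\eta_k$.

\begin{definition}[Histories]
A \emph{history} of length $k$ is any sequence $\bh=(\eta_1,\dots,\eta_k)$ of
configurations. Given a root $Z$, it \emph{generates} on $I_j$ the flows issued
from $\xi^A_{j-1}+\eta_j$, $A\subset Z$, with $\xi^A_j$ defined by
\eqref{eq:xi}. It is \emph{admissible} if, for every $j\le k$:
\begin{itemize}
\item in these flows, each particle of $\eta_j$ is joined by a chain of
contacts during $I_j$ to a particle of $Z$ or of an earlier $\eta_i$;
\item if $j\ge2$, then $\dist(\eta_j,\xi^A_{j-1})>\e$ for all $A\subset Z$.
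\end{itemize}
Its \emph{weight} is $W_k=|\xi_k^Z|+\HH(\xi^Z_k)$.
\end{definition}

The history of the true evolution is admissible. For the second condition, note
that $J_{j-1}$ has no contact with its complement at time
$(j-1)\tau\in I_{j-1}$. For an admissible history of length $k\ge1$,
conservation of energy gives
\begin{equation}\label{eq:W}
W_k=|Z|+\sum_{j=1}^k|\eta_j|+\HH(Z+\eta_1)+\sum_{j=2}^k\HH(\eta_j).
\end{equation}
The same formula with $A$ in place of $Z$ computes $|\xi^A_k|+\HH(\xi^A_k)$.
Since $\VV\ge0$, the weight is non-decreasing in $k$, and it bounds the number
plus the energy of the disturbed particles in every system.

On histories of length $k$, define the measure
\[
Q_Z(\mathrm d\bh)=e^{-U(Z,\eta_1)}\,\Lambda(\mathrm d\eta_1)\cdots\Lambda(\mathrm d\eta_k).
\]
The next lemma is the reason why long times can be reached.

\begin{lemma}[Domination]\label{lem:dom}
For every $k\ge1$ and every $f\ge0$,
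\begin{equation}\label{eq:dom}
\E_Z\sum_{\eta\subset\omega_{k-1}}
f\big(\eta_1,\dots,\eta_{k-1},\eta,\Phi_\tau(\omega_{k-1}-\eta)\big)
\le\int\E[f(\bh,\omega)]\,Q_Z(\mathrm d\bh).
\end{equation}
In particular, the image of $\P_Z$ under $(\eta_1,\dots,\eta_k,\omega_k)$ is at
most $Q_Z\otimes\P$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by keeping only the term
$\eta=\eta_k$. By \eqref{eq:GNZ}, the inequality $\P_\eta\le\P$ and the
invariance of $\P$, every $\varphi\ge0$ satisfies
\begin{equation}\label{eq:onestep}
\E\sum_{\eta\subset\omega}\varphi(\eta,\Phi_\tau(\omega-\eta))
\le\int\E[\varphi(\eta,\omega)]\,\Lambda(\mathrm d\eta).
\end{equation}
As $U(Z,\omega)\ge U(Z,\eta)$ for $\eta\subset\omega$, this proves the case
$k=1$. For $k\ge2$, the sum in \eqref{eq:dom} is a non-negative function of
$(\eta_1,\dots,\eta_{k-1},\omega_{k-1})$. By induction we may replace the
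distribution of these variables by $Q_Z\otimes\P$. We then apply
\eqref{eq:onestep}.
\end{proof}

\section{Clustering estimates}\label{sec:cluster}

We now bound the weight. We shall also need the first step of the construction
with $\delta$ in place of $\tau$. The corresponding configuration $\eta_1$ is
denoted by $\eta^\delta(Z,\omega)$.

\begin{prop}\label{prop:cluster}
If $c_0$ is small in terms of $d$, then for every root $Z$, all $1\le k\le K$
and all $R,N>0$,
\begin{gather}
Q_Z(\bh\text{ admissible of length }k,\ W_k\le R)\le e^{KR/8},\label{eq:mass}\\
\P_Z(W_K>2^KN)\le Ce^{(W_0-N)/4}.\label{eq:tail}
\end{gather}
If the velocities in $Z$ are bounded by $\ell$, then also
\begin{equation}\label{eq:short}
\P(|\eta^\delta(Z,\omega)|\ge m)\lesssim\delta^m,\qquad m=1,2 .
\end{equation}
\end{prop}

We first estimate a single step.

\begin{lemma}\label{lem:step}
Take any step length $\tau\ge\e$. Fix an admissible history of length
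$k-1\ge0$, and set
\[
a_m=\int\ind_{\{|\eta_k|=m,\ (\eta_1,\dots,\eta_k)\text{ admissible}\}}\;
e^{(W_k-W_{k-1})/4}\,e^{-U(\xi^Z_{k-1},\eta_k)}\,\Lambda(\mathrm d\eta_k).
\]
Then $a_m\le(C\beta^{-2}\lambda\tau)^me^{\beta W_{k-1}}$ for all $m\ge0$ and
$0<\beta\le1/16$.
\end{lemma}

\begin{proof}
We have $a_0=1$, so let $m\ge1$. Put $E=\HH(\eta_k)+U(\xi^Z_{k-1},\eta_k)$, so
that $W_k-W_{k-1}=m+E$. With respect to $\Lambda_0$, the integrand is the
indicator function times $e^{m/4-3E/4}$. Split the integral according to the
integer $j\ge1$ with $j-1\le E<j$. As $E$ dominates the kinetic energy of
$\eta_k$,
\[
e^{-3E/4}\le e^{-(j-1)/2}\prod_{z\in\eta_k}e^{-|v|^2/8}.
\]
Integrate the positions by Lemma~\ref{lem:volume}, with $R=W_{k-1}+m+j$, and
then the velocities. This gives
\[
a_m\le(C\lambda\tau)^m\sum_{j\ge1}e^{-j/2}\Big(\frac{(W_{k-1}+m+j)^m}{m!}\Big)^2 .
\]
We conclude with the inequality $R^m/m!\le(2/\beta)^me^{\beta R/2}$.
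\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
Take $\beta=1/16$ and recall that $W_{k-1}\ge1$. If $c_0=\lambda\tau$ is small
enough, Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:sum}
\sum_{m\ge0}a_m\le e^{W_{k-1}/8}.
\end{equation}
On admissible histories $U(\xi^Z_{j-1},\eta_j)=0$ for $j\ge2$, so $Q_Z$ is the
product of the measures $e^{-U(\xi^Z_{j-1},\eta_j)}\Lambda(\mathrm d\eta_j)$.
Integrating $\eta_k,\dots,\eta_1$ in turn by \eqref{eq:sum}, we obtain
\eqref{eq:mass}.

For \eqref{eq:tail} we may assume $N\ge W_0$. If $W_K>2^KN$, there is a first
$k\ge1$ with $W_k>2^kN$. By Lemma~\ref{lem:dom}, the $\P_Z$-measure of the
event that it takes a given value $k$ is at most
\[
e^{(W_0-2^kN)/4}\int\ind_{\{\bh\text{ admissible},\ W_j\le2^jN\text{ for }j<k\}}\;
e^{(W_k-W_0)/4}\,Q_Z(\mathrm d\bh).
\]
Integrating in the same order bounds the integral by
$\prod_{j<k}e^{2^jN/8}\le e^{2^kN/8}$. Since
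$\sum_{k\ge1}e^{-2^kN/8}\le Ce^{-N/4}$, we get \eqref{eq:tail}.

Finally apply both lemmas with step length $\delta$, $k=1$ and
$\beta=1/(16W_0)$. As $W_0\lesssim1$, this gives
$\P_Z(|\eta^\delta|\ge m)\lesssim\delta^m$ for $m=1,2$. The measures $\P$ and
$\P_Z$ agree outside the event $\{\dist(Z,\omega)\le\e\}$. By
\eqref{eq:overlap}, its probability is $\lesssim\e\le\delta^2$.
\end{proof}

\begin{corollary}\label{cor:apriori}
For $t\le T$, every root $Z$ and every $A\subset Z$,
\begin{equation}\label{eq:moment}
|D_AF_t|\le2W_K,\qquad\E_Z[W_K^4]\lesssim W_0^4 .
\end{equation}
Moreover the response to one particle $z=(x,v)$ satisfies
\begin{equation}\label{eq:lip}
|\gamma_t(z)|+|\nabla_x\gamma_t(z)|\lesssim1+|v|^2 .
\end{equation}
\end{corollary}

\begin{proof}
The particles outside $J_K$ cancel in $D_AF_t$, and the moment bound follows
from \eqref{eq:tail}. This also bounds $\gamma_t$, using only
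$\|h\|_\infty\le1$. By translation invariance,
$\gamma_t(x+y,v)-\gamma_t(x,v)$ is the response at $(x,v)$ for the test
function $h(\cdot+y,\cdot)-h$, which is bounded by $|y|$.
\end{proof}

\section{Estimation of recollisions}\label{sec:reco}

In this section $Z=\{z_1,z_2\}$. Link two particles at step $k\le K$ if they
both belong to $J_k$ and are in contact during $I_k$. Let $\mathcal R$ be the
event that a chain of links connects $z_1$ to $z_2$, and put
$p(Z)=\P_Z(\mathcal R)$. We set $p(Z)=0$ if $\dist(z_1,z_2)\le\e$.

\begin{prop}\label{prop:reco}
For $t\le T$ and every root $Z=\{z_1,z_2\}$,
\begin{equation}\label{eq:add}
|\gamma_t(Z)-\gamma_t(z_1)-\gamma_t(z_2)|\lesssim W_0\big(p(Z)^{1/2}+\e^{1/2}\big).
\end{equation}
Moreover, for all $y_1,y_2\in\T$ and $r\in[\delta^2,1]$, with
$z_i=(y_i+rv_i,v_i)$,
\begin{equation}\label{eq:disp}
\iint p(\{z_1,z_2\})\,M(v_1)M(v_2)\ud v_1\ud v_2\lesssim\e^\kappa .
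\end{equation}
\end{prop}

\begin{proof}[Proof of \eqref{eq:add}]
Suppose that the links of the first $j$ steps do not connect $z_1$ to $z_2$.
Then $J_j$ is the disjoint union of the component $J_j^1$ of $z_1$ and the
component $J_j^2$ of $z_2$, and these have no contact during $I_j$. Split
$\eta_j=\eta_j^1+\eta_j^2$ accordingly. By induction on $j$, the history
$(\eta^i_1,\dots,\eta^i_j)$ is admissible for the root $z_i$. It generates the
motion of $J^i_j$ during $I_j$, which therefore depends on the system $A$ only
through $A\cap\{z_i\}$.

It follows that $D_ZF_t=D_{z_1}F_t+D_{z_2}F_t$ outside $\mathcal R$. By
\eqref{eq:moment} and the Cauchy--Schwarz inequality,
\[
\gamma_t(Z)=\E_Z[D_{z_1}F_t]+\E_Z[D_{z_2}F_t]+\tO(W_0\,p(Z)^{1/2}).
\]
Also
$\E_Z[D_{z_1}F_t]-\gamma_t(z_1)=\E_{z_1}[(e^{-U(z_2,\omega)}-1)D_{z_1}F_t]$.
This is $\tO(W_0\e^{1/2})$ by \eqref{eq:overlap} and \eqref{eq:moment}. The
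same holds for $z_2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:disp}]
Let $R=\ell/(8K)\ge1$. By \eqref{eq:tail},
$\P_Z(W_K>R)\le Ce^{W_0/4}\e^\kappa$. Since $W_0=2+(|v_1|^2+|v_2|^2)/2$, this
event contributes at most $C\e^\kappa$ to \eqref{eq:disp}. It remains to treat
$\mathcal R\cap\{W_K\le R\}$.

\smallskip
\noindent\textbf{Step 1: two separate histories.}
Let $\bh^1,\bh^2$ be histories of length $k$, for the roots $z_1$ and $z_2$
respectively. We say that they \emph{touch} if, at some time in $I_k$, a
trajectory generated by $\bh^1$ and one generated by $\bh^2$ are at distance at
most $\e$.

Suppose that $\mathcal R$ occurs, and let $k$ be the step at which $z_1$ and
$z_2$ become connected. For $j<k$ we have the splitting
$\eta_j=\eta^1_j+\eta^2_j$ described above. Regard $J^1_{k-1}$, $J^2_{k-1}$ and
the single particles of $\eta_k$ as blocks. Let $t_*\in I_k$ be the first time
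at which the first two blocks are joined by a chain of contacts occurring in
$[(k-1)\tau,t_*]$.

Group the blocks into classes by means of the contacts in $[(k-1)\tau,t_*)$.
Each class evolves on its own up to time $t_*$. The classes of $J^1_{k-1}$ and
$J^2_{k-1}$ are distinct. They are the first and last terms of a chain of
distinct classes, in which consecutive ones are in contact at time $t_*$. Let
$\eta_k^2$ consist of the particles of $\eta_k$ in the last class, and
$\eta_k^1$ of those in the other classes of the chain.

The histories $\bh^i=(\eta^i_1,\dots,\eta^i_k)$ generate the true motion of
their particles up to time $t_*$. Hence they are admissible and they touch. By
\eqref{eq:W}, their weights are at most $W_K$. We now apply \eqref{eq:dom} with
$\eta=\eta_k^1+\eta_k^2$, and sum over the splittings by \eqref{eq:split}.
Dropping the non-negative interactions between the two histories, we get
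\begin{equation}\label{eq:two}
\P_Z(\mathcal R,\ W_K\le R)\le\sum_{k=1}^K
\iint\ind_{\{\bh^1,\bh^2\text{ touch}\}}\,Q_{z_1}(\mathrm d\bh^1)\,Q_{z_2}(\mathrm d\bh^2).
\end{equation}
The integrals are over admissible histories of length $k$ and weight at most
$R$.

\smallskip
\noindent\textbf{Step 2: the boost.}
Fix $k$, $v_1$ and $\bh^1$. Let $\mathfrak m$ be the measure
$M(v_2)\ud v_2\,Q_{z_2}(\mathrm d\bh^2)$, restricted to admissible histories.
For $|u|\le1$, let $B_u$ act on $z_2$ and $\bh^2$ by sending each state
$(x,v)$, given at time $t$, to
\[
(x+(t+r)u,\ v+u).
\]
On the root $z_2=(y_2+rv_2,v_2)$ this is simply $v_2\mapsto v_2+u$. The
generated trajectories undergo the same boost, so admissibility is preserved.

The map $B_u$ preserves the measure
$\mathrm dv_2\prod_j\Lambda_0(\mathrm d\eta^2_j)$. By \eqref{eq:W}, the density
of $\mathfrak m$ with respect to this measure is $(2\pi)^{-d/2}e^{n-W_k}$,
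where $n$ counts the particles of $z_2$ and $\bh^2$. The boost does not change
potential energies, so it changes $W_k$ by at most
\[
\sum\big(|v|+\tfrac12\big)\le\sum\big(1+\tfrac12|v|^2\big)\le W_k ,
\]
the sums being over these $n$ particles.

Let $\mathcal E$ be the set of $(v_2,\bh^2)$ of weight at most $R$ that touch
$\bh^1$. We have shown that $B_{-u}\mathcal E\subset\{W_k\le2R\}$ and
$\mathfrak m(\mathcal E)\le e^R\mathfrak m(B_{-u}\mathcal E)$. Averaging over
$u$ gives
\begin{equation}\label{eq:avg}
\mathfrak m(\mathcal E)\le Ce^R\int_{W_k\le2R}
\big|\{|u|\le1:\ B_u\bh^2\text{ touches }\bh^1\}\big|\ud\mathfrak m .
\end{equation}

\smallskip
\noindent\textbf{Step 3: few boosts produce a meeting.}
Two histories of weight at most $2R$ generate on $I_k$ at most $(4R)^2$ pairs
of trajectories $x_1(t),x_2(t)$, with speeds at most $2\sqrt R$. Choose
$\lesssim1/\e$ times in $I_k$ such that every point of $I_k$ is within $\e$ of
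one of them. If $B_u\bh^2$ touches $\bh^1$, then for one of these pairs and one
of these times $t$,
\[
\dist\big(x_1(t)-x_2(t),\ (t+r)u\big)\le\rho:=(2+4\sqrt R)\e .
\]
The vector $(t+r)u$ lies in the ball of $\R^d$ of radius $t+r$. This ball meets
at most $C(1+t+r)^d$ periodic copies of the target. So the condition confines
$u$ to a set of measure at most $C\rho^d(1+1/r)^d$. Summing over the pairs and
the times, we find that the integrand in \eqref{eq:avg} is
$\lesssim\e^{d-1}\delta^{-2d}\le\e^{1/2}$.

By \eqref{eq:mass}, the remaining integrals over $(v_2,\bh^2)$ and
$(v_1,\bh^1)$ are at most $e^{KR/4}$ and $e^{KR/8}$. Hence the integral of
\eqref{eq:two} against $M(v_1)M(v_2)$ is
$\lesssim e^{2KR}\e^{1/2}=\e^{1/4}\le\e^\kappa$.
\end{proof}

\section{Derivation of the kinetic equation}\label{sec:main}

The response solves the adjoint of \eqref{eq:LB}, in the following discrete
sense.

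\begin{prop}\label{prop:euler}
For $0\le t\le\delta$ we have $\|\gamma_t-S_th\|_2\lesssim\delta^{1/2}$. For
$0\le t\le T-\delta$,
\begin{equation}\label{eq:euler}
\|\gamma_{t+\delta}-S_\delta\gamma_t-\lambda\delta\,\LL_\alpha\gamma_t\|_2
\lesssim\delta\,\e^{\kappa/2}.
\end{equation}
\end{prop}

We first show that this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Let $f$ satisfy $|f|+|\nabla_xf|\lesssim1+|v|^2$, and let
$0\le\sigma\le\delta$. The operator $\LL_\alpha$ commutes with translations in
$x$. So \eqref{eq:poly} gives
\[
\|\LL_\alpha(S_{\delta-\sigma}f-f)\|_2+\|S_\sigma\LL_\alpha f-\LL_\alpha f\|_2\lesssim\delta .
\]
With \eqref{eq:Duhamel} applied to $\LL_\alpha f$, this shows that
$\langle\bg_\alpha(r+\sigma),\LL_\alpha S_{\delta-\sigma}f\rangle
=\langle\bg_\alpha(r),\LL_\alpha f\rangle+\tO(\delta)$ for all $r\ge0$. Then
\eqref{eq:Duhamel} applied to $f$ gives
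\[
\langle\bg_\alpha(r+\delta),f\rangle
=\langle\bg_\alpha(r),S_\delta f+\lambda\delta\LL_\alpha f\rangle+\tO(\delta^2).
\]
By \eqref{eq:lip} we may take $f=\gamma_t$. In view of \eqref{eq:euler},
\[
\langle\bg_\alpha(r+\delta),\gamma_t\rangle
=\langle\bg_\alpha(r),\gamma_{t+\delta}\rangle+\tO(\delta\e^{\kappa/2}).
\]

Given $t\le T$, write $t=n\delta+t_0$ with $0\le t_0<\delta$. We iterate the
last relation $n$ times. We then use the first assertion of
Proposition~\ref{prop:euler}, and \eqref{eq:Duhamel} once more:
\[
\langle g,\gamma_t\rangle
=\langle\bg_\alpha(n\delta),\gamma_{t_0}\rangle+\tO(\e^{\kappa/2})
=\langle\bg_\alpha(t),h\rangle+\tO(\e^{\kappa/2}).
\]
By Proposition~\ref{prop:static}(b), the left side of \eqref{eq:rate} is
therefore $\lesssim\e^{\kappa/2}$.

Since $K\le2\lambda T/c_0$, we have $\kappa/4\ge e^{-C\lambda T}$ for some
$C\ge1$. Take $c=1/(2C)$. If $\lambda T\le c\log\ell$, then
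$\e^{\kappa/4}\le\exp(-\ell^{1/2})$, which absorbs any fixed power of $\ell$
for small $\e$. The error is thus at most
$\e^{\kappa/4}\le\e^{\exp(-C\lambda T)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
By \eqref{eq:lip} and \eqref{eq:poly}, all the functions involved are
$\lesssim(1+|v|)^3$. The region $|v|>\ell$ thus contributes $\lesssim\e$ to
their norms. Fix $z=(x,v)$ with $|v|\le\ell$, and write
$\eta=\eta^\delta(z,\omega)$.

If $\eta=\emptyset$ and $t\le\delta$, then
$e^{-U(z,\omega)}D_zF_t=S_th(z)$. The first assertion now follows from
\eqref{eq:short}, \eqref{eq:moment} and the Cauchy--Schwarz inequality. We turn
to \eqref{eq:euler}.

\smallskip
\noindent\textbf{Step 1: regular encounters.}
Consider a particle $z_*=(x_*,v_*)$, at distance greater than $\e$ from $z$,
whose free trajectory comes within $\e$ of that of $z$ before time $\delta$.
Outside a null set, it is described by $v_*$, the first contact time
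$\sigma\in(0,\delta)$, and a unit vector $\nu$ with $(v-v_*)\cdot\nu>0$:
\[
x_*+\sigma v_*=x+\sigma v+\e\nu .
\]
In these variables,
\[
\mu M(v_*)\ud z_*=\lambda\ud\pi,\qquad
\mathrm d\pi:=((v-v_*)\cdot\nu)_+M(v_*)\ud\sigma\ud\nu\ud v_* .
\]
Let $\vartheta$ be the angle between $v-v_*$ and $\nu$. Call the parameters
\emph{regular} if
\[
|v_*|\le\ell,\qquad\sigma\le\delta-2\delta^2,\qquad
|v-v_*|\sin^2\vartheta\ge2\e\delta^{-2},
\]
and let $\TT(z)$ be the corresponding set of particles $z_*$. The set
$\{\nu:\sin^2\vartheta<a\}$ has measure at most $Ca^{1/2}$, and
$\e^{1/2}\le\delta^2$. Hence
\begin{equation}\label{eq:irr}
\int\mathrm d\pi\lesssim\delta,\qquad
\int_{\text{irregular}}(1+|v_*|^2)\ud\pi\lesssim\delta^2 .
\end{equation}

As $\delta\ell$ is small, a regular pair stays in a small ball of the torus
during $[0,\delta]$. So the parametrization of $\TT(z)$ is injective, and there
is only one encounter. We compare the true and the free evolution of the pair:
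\[
Z'=\Phi_\delta(z+z_*),\qquad Z''=\Phi_\delta z+\Phi_\delta z_* .
\]
By Lemma~\ref{lem:time}, in both evolutions the two particles leave each
other's range no later than time $\delta-\delta^2$. In particular $Z'$ and
$Z''$ are roots.

\smallskip
\noindent\textbf{Step 2: at most one encounter.}
For $z_*\in\TT(z)$, let
$\Omega(z_*)=\{\omega:\eta^\delta(z+z_*,\omega)=\emptyset\}$. By
\eqref{eq:short}, $\P(\Omega(z_*)^c)\lesssim\delta$. For
$\omega\in\Omega(z_*)$ and every $A\subset\{z,z_*\}$,
\begin{equation}\label{eq:Omega}
\Phi_\delta(\omega+A)=\Phi_\delta\omega+\Phi_\delta A,\qquad
U(A,\omega)=U(\Phi_\delta A,\Phi_\delta\omega)=0 .
\end{equation}

Let $\mathcal G$ be the event that $\omega-z_*\in\Omega(z_*)$ for some
$z_*\in\omega\cap\TT(z)$. Such a $z_*$ is unique, since then $\eta=\{z_*\}$.
Let $\mathcal B=\{\eta\ne\emptyset\}\setminus\mathcal G$. On $\mathcal B$, one
of the following occurs:
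\begin{itemize}
\item $\dist(z,\omega)\le\e$, or $|\eta|\ge2$;
\item $\omega$ contains a particle with irregular parameters;
\item $\omega-z_*\notin\Omega(z_*)$ for some $z_*\in\omega\cap\TT(z)$.
\end{itemize}
The first case has probability $\lesssim\delta^2$ by \eqref{eq:overlap} and
\eqref{eq:short}. So do the other two, by \eqref{eq:GNZ} and \eqref{eq:irr}.
Hence $\P(\mathcal B)\lesssim\delta^2$.

\smallskip
\noindent\textbf{Step 3: the collision operator.}
Set
\[
X=e^{-U(z,\omega)}D_zF_{t+\delta}(\omega),\qquad
X'=e^{-U(\Phi_\delta z,\Phi_\delta\omega)}(D_{\Phi_\delta z}F_t)(\Phi_\delta\omega).
\]
Then $\E X=\gamma_{t+\delta}(z)$ and, by invariance,
$\E X'=S_\delta\gamma_t(z)$. By \eqref{eq:moment}, both variables have $L^4$
norm $\lesssim1$. They coincide on $\{\eta=\emptyset\}$, and H\"older's
inequality gives $\E[\ind_{\mathcal B}|X-X'|]\lesssim\delta^{3/2}$.

On $\mathcal G$ both exponentials equal $1$. With
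$\omega'=\Phi_\delta(\omega-z_*)$, it follows from \eqref{eq:Omega} that
\[
X-X'=F_t(\omega'+Z')-F_t(\omega'+Z'').
\]
Therefore, by \eqref{eq:GNZ} and \eqref{eq:Omega},
\[
\E[\ind_{\mathcal G}(X-X')]=\lambda\int_{\text{regular}}
\E\Big[\ind_{\Omega(z_*)}\big(D_{Z'}F_t-D_{Z''}F_t\big)(\Phi_\delta\omega)\Big]\ud\pi .
\]

In the term containing $Z'$, insert the factor $e^{-U(Z',\Phi_\delta\omega)}$,
which equals $1$ on $\Omega(z_*)$, and then remove the indicator function. By
\eqref{eq:moment} and the Cauchy--Schwarz inequality, this costs
$\tO(\delta^{1/2})$. By invariance, what remains is $\gamma_t(Z')$. The term
containing $Z''$ is treated in the same way.

Next we apply \eqref{eq:add}. The four particles of $Z'$ and $Z''$ are within
$\tO(\delta)$ of $x$, so \eqref{eq:lip} allows us to move them to $x$:
\[
\gamma_t(Z')-\gamma_t(Z'')=\Delta\gamma_t+\tO\big(\delta+p(Z')^{1/2}+p(Z'')^{1/2}\big).
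\]
Finally we restore the irregular parameters, using \eqref{eq:irr} and
\eqref{eq:lip}. Since $\int\Delta\gamma_t\ud\pi=\delta\LL_\alpha\gamma_t(z)$,
we arrive at
\begin{equation}\label{eq:pointwise}
\gamma_{t+\delta}(z)-S_\delta\gamma_t(z)-\lambda\delta\LL_\alpha\gamma_t(z)
=\tO\big(\delta^{3/2}+q'(z)+q''(z)\big).
\end{equation}
Here $q'(z)=\mu\int_{\TT(z)}p(Z')^{1/2}M(v_*)\ud z_*$, and $q''$ is defined
likewise with $Z''$. Both are set to $0$ for $|v|>\ell$.

\smallskip
\noindent\textbf{Step 4: the recollision term.}
By the Cauchy--Schwarz inequality and \eqref{eq:irr},
\[
\|q'\|_2^2\lesssim\delta\mu\int_{|v|\le\ell}\int_{\TT(z)}p(Z')M(v)M(v_*)\ud z_*\ud z .
\]
The map $(z,z_*)\mapsto Z'$ is injective, and it preserves Lebesgue measure and
the product of the Maxwellians. By Step~1, its image consists of pairs
\[
(y+rv_1,v_1),\qquad(y+\e\nu'+rv_2,v_2),
\]
with $y\in\T$, $\nu'\in\mathbb S^{d-1}$ and $|v_i|\le2\ell$, where
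$r\in[\delta^2,\delta]$ is the time elapsed since the end of the encounter. The
Jacobian of this parametrization is
$\e^{d-1}|(v_1-v_2)\cdot\nu'|\lesssim\e^{d-1}$. We integrate in $(v_1,v_2)$ by
\eqref{eq:disp}, and then in $(y,\nu',r)$. This gives
$\|q'\|_2^2\lesssim\delta^2\e^\kappa$.

The same argument applies to $q''$, with the free flow. As
$\delta^{1/2}\le\e^{\kappa/2}$, the bound \eqref{eq:euler} follows from
\eqref{eq:pointwise}.
\end{proof}

\appendix

\section{Geometrical estimates}\label{sec:geom}

\subsection{Duration of an encounter}

\begin{lemma}\label{lem:time}
Let $\vartheta$ be the angle between $v-v_*$ and $\nu$. For any $\alpha\ge0$,
two particles entering each other's range with parameters $(v,v_*,\nu)$ leave
it after a time at most $2\e/(|v-v_*|\sin^2\vartheta)$.
\end{lemma}

\begin{proof}
Let $y$ be the relative position, and consider the times when $|y|\le\e$.
Conservation of angular momentum gives
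$|y||\dot y|\ge\e|v-v_*|\sin\vartheta$. Since the force is repulsive,
\[
\frac{\mathrm d}{\mathrm dt}(y\cdot\dot y)\ge|\dot y|^2\ge|v-v_*|^2\sin^2\vartheta .
\]
On the other hand $|y\cdot\dot y|\le\e|v-v_*|$, by conservation of energy.
\end{proof}

\subsection{Volume of the clustering configurations}

\begin{lemma}\label{lem:volume}
Let $\tau\ge\e$. Fix at most four configurations $\xi^A$ with at most $n$
particles each, velocities $v_1,\dots,v_m$, and $R\ge n+m$. Put
$\eta=\{(x_i,v_i):i\le m\}$. Consider the set of $(x_1,\dots,x_m)\in\T^m$ such
that:
\begin{itemize}
\item $\HH(\xi^A+\eta)\le R$ for every $A$;
\item in the flows issued from the $\xi^A+\eta$, each particle of $\eta$ is
joined to a particle of some $\xi^A$ by a chain of contacts during $[0,\tau]$.
\end{itemize}
This set has measure at most $(C\e^{d-1}\tau R^2)^m/m!$.
\end{lemma}

\begin{proof}
To include initial overlaps, extend time to $[-\e,\tau]$. For $t<0$ the
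particles are frozen, and contact means a distance at most $\e+t$. This does
not change which particles are joined at time $\tau$.

Suppose that the particles are partitioned into blocks $b_0,\dots,b_p$, where
$b_0$ contains all the $\xi^A$. The data of $b_0$ are fixed, and those of $b_i$
are fixed up to a translation $y_i\in\T$; put $y_0=0$. We prove the following
by induction on $p$, with $L=C\e^{d-1}R^2$.

\smallskip
\emph{For $t\in[-\e,\tau]$, consider the translations $(y_1,\dots,y_p)$ for
which the energy bounds hold, distinct blocks have no contact before time $t$,
and all blocks are joined by time $\tau$. They form a set of measure at most
$(L(\tau-t))^p/p!$.}
\smallskip

The lemma is the case $p=m$, $t=-\e$, and the case $p=0$ is trivial. Let
$p\ge1$. Since $\VV\ge0$, we may assume that in each system the energies of the
blocks add up to at most $R$; otherwise the set is empty.

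Until the first contact between distinct blocks, each block follows its own
flow. Let $t_{ij}(y)$ be the first contact time between the isolated motions of
$b_i$ and $b_j$, when $y_j-y_i=y$. A ball of radius at most $\e$, which moves
with speed $u$ and grows with speed at most $1$, sweeps new volume at a rate at
most $C\e^{d-1}(1+u)$. So the image of Lebesgue measure under $t_{ij}$ has on
$[-\e,\tau]$ a density at most
\[
C\e^{d-1}\sum_A\sum_{q\in b_i,\,q'\in b_j}\big(1+|v^A_q(t')|+|v^A_{q'}(t')|\big)
\]
at time $t'$, the velocities being those of the isolated motions. In each
system there are at most $R$ particles, with total kinetic energy at most $R$.
Hence the sum of these densities over $i<j$ is at most $L$.

Now choose a pair $i<j$ that makes the first contact, and fix $y=y_j-y_i$. Then
$b_i\cup b_j$ is a single block. The remaining $p-1$ translations lie in the
set of the induction hypothesis, with $t'=t_{ij}(y)\ge t$ in place of $t$.
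Integrating in $y$ and summing over the pairs gives the bound
\[
\int_t^\tau L\,\frac{(L(\tau-t'))^{p-1}}{(p-1)!}\ud t'=\frac{(L(\tau-t))^p}{p!}.
\qedhere
\]
\end{proof}

\end{document}
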